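\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rank}}

\title{On the Euler Characteristic of Closed Manifolds with\\
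Positive Sectional Curvature and Cohomogeneity at Most Ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad
We determine up to which cohomogeneity Hopf's conjecture on the Euler characteristic is true. If a compact connected Lie group acts non-trivially and isometrically, with cohomogeneity at most $10$, on a closed even-dimensional manifold of positive sectional curvature, then the Euler characteristic is positive. The bound is optimal by the recently constructed $SU(2)$-invariant metrics on $S^7\times S^7$, which have cohomogeneity $11$. The main case is that of $SO(3)$ acting on a $12$-manifold. We also prove the conjecture, in every dimension, for simply connected manifolds with an action whose orbit space has boundary. This includes all actions with non-trivial principal isotropy group.

\smallskip
\noindent\textbf{MR(2020) Subject Classification}\quad 53C20, 57S15, 58E10

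\section{Introduction}

One of the oldest questions on positive sectional curvature is Hopf's conjecture from the 1930s, which predicts that a closed positively curved manifold of even dimension has positive Euler characteristic. In dimensions $2$ and $4$ it follows from the finiteness of the fundamental group and Poincar\'e duality. In higher dimensions most of the progress has come from Grove's symmetry program \cite{Gro02}, where the size of a group of isometries is measured by its rank, its dimension or its cohomogeneity.

P\"uttmann and Searle proved the conjecture for actions of cohomogeneity at most $5$ in \cite{PS02}. More precisely, they allow cohomogeneity up to $5+\rk G-\rk H$, where $G$ is the acting group and $H$ is the principal isotropy group. They also proved it for torus actions whose rank grows linearly with the dimension. Kennard obtained a logarithmic bound in dimensions divisible by four \cite{Ken13}. Kennard, Wiemeler and Wilking showed that rank $5$ suffices \cite{KWW21}, Nienhaus lowered this to $4$ \cite{Nie22}, and Nienhaus and Wulle recently reached rank $3$ \cite{NW26}.

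Recent preprints show that some assumption of this kind is needed. After Brendle and Hung found a positively curved metric on $S^2\times S^2$ \cite{BH26}, Guo, Fang and Lu gave one on $S^3\times S^3$ \cite{GFL26}, which has Euler characteristic zero. Li and Petersen \cite{LP26} and Wulle \cite{Wul26} constructed such metrics on $S^7\times S^7$, and by \cite{Wul26} these can be chosen invariant under $SU(2)$. So the conjecture fails even in the presence of non-abelian symmetry, and the problem is now to locate the exact amount of symmetry at which it becomes true.

In this paper we solve this problem for the cohomogeneity. Our main result is:

\begin{theorem}\label{thm:cohom}
Let $M$ be a closed even-dimensional Riemannian manifold of positive sectional curvature. If a compact connected Lie group acts isometrically and non-trivially on $M$ with cohomogeneity at most $10$, then $\chi(M)>0$.
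\end{theorem}

The action of $SU(2)$ on $S^7\times S^7$ has cohomogeneity $11$, so the bound is optimal; see Example~\ref{ex:sharp}. The trivial action has to be excluded because of $S^3\times S^3$.

By \cite{NW26}, only groups of rank one and two have to be considered. The essential case is $G=SU(2)$ or $SO(3)$, for which we show:

\begin{theorem}\label{thm:rankone}
Let $M$ be a closed even-dimensional manifold of positive sectional curvature on which $G=SU(2)$ or $SO(3)$ acts isometrically and non-trivially. If the fixed point set of a circle in $G$ has a component of codimension at most $6$, then $\chi(M)>0$. In particular, $\chi(M)>0$ if $\dim M\leq 12$.
\end{theorem}

Thus $14$ is the least dimension of a counterexample to Hopf's conjecture with non-abelian connected symmetry. Theorem~\ref{thm:rankone} also leads to a result with no restriction on the dimension or the cohomogeneity:

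\begin{theorem}\label{thm:boundary}
Let $M$ be a closed simply connected even-dimensional manifold of positive sectional curvature, and let a compact connected Lie group $G$ act isometrically and effectively on $M$. If $M/G$ has non-empty boundary, or if the principal isotropy group is non-trivial, then $\chi(M)>0$.
\end{theorem}

Our strategy is to compute $\chi(M)$ from the fixed point set of a maximal torus $T$. The results of \cite{NW26} and rational localization reduce all three theorems to one configuration: $G=SO(3)$ acts on $M^{12}$, and $M^T$ has a $6$-dimensional component $F$ with normal weights $\pm1$. Here Wilking's Connectedness Lemma only says that $F\to M$ is $2$-connected, which gives no control of $b_3(F)$. We replace $F$ by the singular set $Y=G\cdot F$ and estimate the index of geodesics as if we were in the $9$-dimensional orbit space. This shows that $Y\to M$ is $4$-connected in mod $2$ homology. We then bound $b_3(F)$ by a duality argument in the orbit space which uses the second Stiefel--Whitney class. We do not prove that $\chi(F)>0$. Instead we show that any deficit of $\chi(F)$ is made up by the other fixed point components of the involution in $T$.

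The paper is organized in the following way. Section~2 collects known results and proves a lemma in Morse theory. In Section~3 we study the weights at a fixed point component with odd-degree cohomology. Section~4 contains the index estimate, the $12$-dimensional case and the proofs of Theorems~\ref{thm:cohom}--\ref{thm:boundary}. Section~5 gives examples of the borderline actions and discusses optimality.

\section{Preliminaries}

We refer to \cite{Bre72} for compact transformation groups. All manifolds denoted by $M$ are connected. If a compact Lie group $G$ acts isometrically on $M$, we write $G_p$ for the isotropy group at $p$ and $X^*$ for the Killing field of $X\in\g$. The fixed point set $M^K$ of a subgroup or an element $K$ is a disjoint union of closed totally geodesic submanifolds. The cohomogeneity is $\dim M/G$. A face of $M/G$ is the closure of a connected stratum of codimension one, and the boundary of $M/G$ is the union of the faces.

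If $T$ is a torus and $F$ is a component of $M^T$, the normal space of $F$ is a sum of $2$-planes on which $T$ acts by non-trivial characters. These characters, defined up to sign and counted with multiplicity, are the \emph{weights} at $F$. A \emph{weight line} is a line in $\mathfrak t^*$ spanned by a weight, and its \emph{multiplicity} is the number of weights on it.

By Synge's theorem, a closed positively curved manifold of odd dimension is orientable. In even dimensions it is simply connected if it is orientable, and otherwise its orientation cover is simply connected. We also need the following.

\begin{theorem}[\cite{Kob58,Ber66}]\label{thm:euler}
If a torus $T$ acts smoothly on a closed manifold $M$, then $\chi(M)=\chi(M^T)$. If $M$ is even-dimensional and positively curved and the action is isometric, then $M^T\neq\emptyset$.
\end{theorem}

\begin{theorem}\label{thm:conn}
Let $M^n$ be closed and positively curved.
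\begin{enumerate}
\item \textup{(Frankel \cite{Fra61})} Two closed totally geodesic submanifolds whose dimensions add up to at least $n$ intersect.
\item \textup{(Connectedness Lemma, \cite[Theorem 2.1]{Wil03})} The inclusion of a closed embedded totally geodesic submanifold $N^{n-k}$ is $(n-2k+1)$-connected. It is $(n-2k+2)$-connected if $N$ is fixed pointwise by a non-trivial isometric circle action.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{HK89}]\label{thm:hk}
A closed simply connected positively curved $4$-manifold with a non-trivial isometric circle action is homeomorphic to $S^4$ or $\CP^2$.
\end{theorem}

For tori of higher rank we use the work of Nienhaus and Wulle.

\begin{theorem}[{\cite[Theorems A and E]{NW26}}]\label{thm:nw}
Let a torus $T$ act isometrically and effectively on a closed oriented positively curved manifold $M$ of even dimension.
\begin{enumerate}
\item If $\dim T\geq3$, then $\chi(M)>0$.
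\item If $\dim T=2$ and a component $F$ of $M^T$ has only two weight lines, then $H^{\mathrm{odd}}(F;\Q)=0$.
\end{enumerate}
\end{theorem}

For orbit spaces with boundary we use two results of Wilking.

\begin{theorem}[\cite{Wil06}]\label{thm:soul}
Let a compact connected Lie group $G$ act isometrically and effectively on a closed simply connected positively curved manifold $M$.
\begin{enumerate}
\item If the action is not transitive and the principal isotropy group is non-trivial, then $M/G$ has a face.
\item The complement in $M$ of the preimage of a face is equivariantly diffeomorphic to the normal bundle of an orbit.
\end{enumerate}
\end{theorem}

We write $H_G^*$ for Borel equivariant cohomology. For a locally closed invariant set $U=A\setminus B$, with $B\subset A$ compact and invariant, we put $H^*_{G,c}(U)=H^*_G(A,B)$. If a circle acts on a closed oriented manifold $N$ and $\xi\in H^j_{S^1}(N;\Q)$ with $j<\dim N$, the localization formula \cite{AB84} gives
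\begin{equation}\label{eq:loc}
\sum_{F}\int_F\frac{\xi|_F}{e_{S^1}(\nu_F)}=0,
\end{equation}
where $F$ runs over the fixed point components and $\nu_F$ is the normal bundle.

Finally, we need a variant of the usual relation between index and homology, in which the index is large enough only at some points of each critical component. For a function $f$ on $B$ we put $B^s=\{f\leq s\}$.

\begin{lemma}\label{lem:morse}
Let $f$ be a smooth function on a finite-dimensional manifold $B$, and let $a<b$ be regular values such that $f^{-1}[a,b]$ is compact. For $\kappa\in(a,b)$ let $C_\kappa$ be the set of critical points with value $\kappa$. Let $m\geq1$. Suppose that, for each $\kappa$, all points of $C_\kappa$ have index at least $m$, and every connected component of $C_\kappa$ contains a point of index at least $m+1$. Then $H_j(B^b,B^a;\Z_2)=0$ for $j\leq m$.
\end{lemma}

\begin{proof}
For $j<m$ this follows by approximating $f$ in the $C^2$-topology by a Morse function. For $j=m$, fix $\kappa\in(a,b)$ and put $U=\{f<\kappa\}$.

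Let $p\in C_\kappa$ and let $E\subset T_pB$ be an $m$-plane on which the Hessian is negative definite. A small disk through $p$ tangent to $E$ lies in $U\cup\{p\}$. It defines a class $[p,E]\in H_m(B^b,U)$, which is locally constant in $(p,E)$. If $p$ has index greater than $m$, then $E$ lies in a negative definite $(m+1)$-plane, so the disk can be pushed into $U$ and $[p,E]=0$. If $p$ has index $m$, the possible planes $E$ form a connected set. Hence $[p,E]$ depends only on $p$ and is locally constant on $C_\kappa$. By our assumption it always vanishes.

Around each $p\in C_\kappa$ choose a closed coordinate box $D\times D'\subset B^b$, with $D$ an $m$-disk, such that $f$ has negative definite Hessian on every slice $D\times\{y\}$ and $\partial D\times D'\subset U$. Every slice represents $[p,E]=0$ in $H_m(B^b,U)$. Finitely many of the open boxes cover $C_\kappa$. Choose $\delta>0$ so small that these boxes contain all critical points with values in $[\kappa-\delta,\kappa+\delta]\subset(a,b)$, and that $f<\kappa-\delta$ on each $\partial D\times D'$. We may assume that $\kappa\pm\delta$ are regular values.

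Now perturb $f$ slightly, inside $f^{-1}(\kappa-\delta,\kappa+\delta)$, to a function $\tilde f$ which is Morse with distinct critical values there. Each of these critical points lies on a slice, and it is the non-degenerate maximum of $\tilde f$ on that slice. If its index is $m$, the slice therefore represents the generator of the homology of the corresponding handle. It follows that $H_m(B^{\kappa+\delta},B^{\kappa-\delta})$ is spanned by slices, and so
\begin{equation}\label{eq:zero}
H_m(B^{\kappa+\delta},B^{\kappa-\delta})\longrightarrow H_m(B^b,\{f<\kappa\})\quad\text{is zero.}
\end{equation}

Given $\alpha\in H_m(B^b,B^a)$, let $\kappa$ be the infimum of all $s>a$ for which $\alpha$ vanishes in $H_m(B^b,\{f<s\})$. Since $b$ is regular, $\kappa<b$. Suppose that $\kappa>a$. Then $\alpha$ comes from $H_m(B^{\kappa+\delta},B^a)$, and by \eqref{eq:zero} it vanishes in $H_m(B^b,\{f<\kappa\})$. Chains have compact support, so it also vanishes in $H_m(B^b,\{f<s\})$ for some $s<\kappa$, a contradiction. Hence $\kappa=a$, and $\alpha=0$ because $a$ is regular.
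\end{proof}

\section{The Structure of Fixed Point Sets and Their Weights}

In proving the main theorems we may pass to the universal cover of $M$, lift the action to a finite cover of the group, and divide by the kernel. So from now on, unless stated otherwise, $M^n$ is closed, simply connected, even-dimensional and positively curved, $G\neq1$ is a compact connected Lie group acting effectively and isometrically on $M$, and $T\subset G$ is a maximal torus.

We call a component $F$ of $M^T$ \emph{bad} if $H^{\mathrm{odd}}(F;\Q)\neq0$. All components have even dimension and finite fundamental group, so a bad component has dimension at least $6$. A component which is not bad has positive Euler characteristic. By Theorem~\ref{thm:euler}, $\chi(M)>0$ if there is no bad component.

The first lemma uses the device of Nienhaus and Wulle \cite{NW26} of lifting a pair of dual classes and localizing their product.

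\begin{lemma}\label{lem:codim4}
Let a circle act isometrically and non-trivially on a closed connected positively curved manifold $N$ of even dimension. If $F$ is a fixed point component of codimension at most $4$, then $H^{\mathrm{odd}}(F;\Q)=0$.
\end{lemma}

\begin{proof}
We may assume that $f=\dim F\geq6$. By Theorem~\ref{thm:conn}(2), the inclusion $F\to N$ is $(f-2)$-connected. Passing to universal covers, we may assume that $N$ and $F$ are simply connected. The induced map of Borel constructions is $(f-2)$-connected as well, so $H^j_{S^1}(N;\Q)\to H^j_{S^1}(F;\Q)$ is onto for $j\leq f-3$.

Suppose that $H^j(F;\Q)\neq0$ with $j$ odd. Then $3\leq j\leq f-3$. Choose $x\in H^j(F;\Q)$ and $y\in H^{f-j}(F;\Q)$ with $xy\neq0$, and extend them to equivariant classes $\tilde x,\tilde y$ on $N$. By Frankel's theorem the other fixed point components have dimension at most $2$. They have no odd rational cohomology, so $\tilde x$ vanishes on them. Thus $F$ gives the only non-zero term in \eqref{eq:loc} for $\xi=\tilde x\tilde y$, a contradiction.
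\end{proof}

\begin{proposition}\label{prop:weights}
Let $F$ be a bad component of $M^T$.
\begin{enumerate}
\item Every weight line at $F$ has multiplicity at least $3$. If its multiplicity is $3$, then its three weights agree up to sign.
\item If $\dim T=2$, there are at least three weight lines.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be a longest weight on a given line, and let $N$ be the component of $M^{\ker\lambda}$ containing $F$. The circle $T/\ker\lambda$ acts on $N$, and the codimension of $F$ in $N$ is twice the multiplicity of $\pm\lambda$. By Lemma~\ref{lem:codim4} this multiplicity is at least $3$, which gives (1). The weights span $\mathfrak t^*$ because the action is effective, so (2) follows from Theorem~\ref{thm:nw}(2).
\end{proof}

We now examine the case of equality in (1) for $G=SO(3)$. For an axis $e\in\RP^2$ let $T_e$ be the group of rotations about $e$, and let $\sigma_e\in T_e$ be the half-turn. Fix orthogonal axes $e_1,e_2,e_3$ and put
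\[
T=T_{e_1},\qquad \sigma=\sigma_{e_1},\qquad \tau=\sigma_{e_2}.
\]
The normalizer of $T$ is $O(2)=T\cup\tau T$, and the only closed subgroups containing $T$ are $T$, $O(2)$ and $G$.

\begin{proposition}\label{prop:structure}
Let $G=SO(3)$, and let $F$ be a component of $M^T$ of dimension $f\geq6$ and codimension $6$ whose three weights are $\pm1$.
\begin{enumerate}
\item $F$ is simply connected and $O(2)$-invariant, and it is a component of $M^\sigma$. In particular, $F_e=gF$ for $e=ge_1$ depends only on $e\in\RP^2$.
\item $L=F\cap M^G$ is a connected manifold of dimension $f-3$, and $F_e\cap F_{e'}=L$ for $e\neq e'$. At $p\in L$ we have
\begin{equation}\label{eq:tangent}
T_pM=T_pL\oplus(\R^3\otimes E_p),\qquad T_pF_e=T_pL\oplus(e\otimes E_p),
\end{equation}
where $\R^3$ is the standard representation and $E_p$ is a trivial one of dimension $3$. The involution $\tau$ reverses the orientation of $F$.
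\item If $f\geq8$, then $F$ is not bad.
\item If $f=6$, then $F^\tau=L$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Proof of (1).} The inclusion $F\to M$ is $(f-4)$-connected, so $F$ is simply connected. By Frankel's theorem $F$ is the only component of $M^T$ of dimension at least $6$, so it is $O(2)$-invariant. The element $\sigma$ acts by $-1$ on its normal bundle.

\emph{Proof of (2).} For $e\neq e'$ the set $F_e\cap F_{e'}$ is non-empty by Frankel's theorem. It is fixed by two different circles and hence by $G$, so it equals $L$. At $p\in L$, the representation $T_pM$ of $SO(3)$ has exactly three non-zero weights, all equal to $\pm1$. This gives \eqref{eq:tangent}. Each component of $L$ is thus a component of $F^\tau$ of codimension $3$ in $F$. So $\tau$ reverses the orientation of $F$, and $L$ is connected by Frankel's theorem in $F$.

\emph{Proof of (3).} We use rational coefficients. The inclusion $L\to F$ is $(f-5)$-connected. In particular $H^3(F)$ injects into $H^3(L)$, so $\tau$ acts trivially on $H^3(F)$. The Poincar\'e dual $\epsilon\in H^3(F)$ of $L$ satisfies $\tau^*\epsilon=-\epsilon$, and therefore $\epsilon=0$. On the other hand, multiplication by $\epsilon$ is up to sign the composition
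\[
H^i(F)\to H^i(L)\cong H_{f-3-i}(L)\to H_{f-3-i}(F)\cong H^{i+3}(F),
\]
which is injective for $3\leq i\leq f-5$. So $H^i(F)=0$ in this range. Since $H^1(F)=0$, Poincar\'e duality takes care of the remaining odd degrees.

\emph{Proof of (4).} We apply Theorem~\ref{thm:hk} to a $4$-dimensional fixed point component of an involution, as Liu did in \cite{Liu19} to exclude orbit types in dimension six.

The components of $F^\tau$ have odd dimension, and those of dimension at least $3$ meet $L$. So a component $C\neq L$ is a circle, and it is disjoint from $M^G$. Along $C$, the element $\tau$ anti-commutes with the complex structure which $T$ defines on the normal bundle of $F$. Hence the component $Z$ of $M^\tau$ containing $C$ has dimension $1+3=4$. The circle $T_{e_2}$ acts on $Z$, and it acts non-trivially because $C\cap M^G=\emptyset$.

The involution $\sigma$ preserves $Z$, and $C$ is a component of $Z^\sigma$. A quarter-turn $r\in T_{e_2}$ conjugates $\sigma$ to $\sigma\tau$, which agrees with $\sigma$ on $Z$. So $rC\subset F_{e_3}$ is also a component of $Z^\sigma$. It is different from $C$, because $F\cap F_{e_3}=L$.

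Let $\hat Z$ be the universal cover of $Z$. A lift of $\sigma$ which fixes a point over $C$ or over $rC$ is an orientation-reversing involution. A non-trivial deck transformation reverses orientation, so $\sigma$ has only one orientation-reversing lift. The fixed point set of this lift has at least two circles among its components, and so its total mod $2$ Betti number is at least $4$. By Theorem~\ref{thm:hk}, that of $\hat Z$ is at most $3$. This contradicts the Smith--Floyd inequality \cite[Theorem III.4.1]{Bre72}.
\end{proof}

\section{Geodesics, Orbit Strata and the Topology of $G$-manifolds}

In this section we prove the main theorems. We begin with the index estimate, then treat $SO(3)$-actions in dimension $12$, and finally reduce the other cases to this one.

\subsection{The Index of Horizontal Geodesics}

Let $N_0,N_1\subset M^n$ be totally geodesic submanifolds, not necessarily $G$-invariant. Let $c:[0,1]\to M$ be a non-constant geodesic from $N_0$ to $N_1$ which is perpendicular to $N_0$, to $N_1$ and to the $G$-orbits. The last condition only has to be checked at one point, since $\langle X^*,\dot c\rangle$ is constant.

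Let $\mathcal J$ be the space of Jacobi fields $X^*\circ c$ with $X\in\g$, and let $d=\dim\mathcal J$. Following Wilking \cite{Wil07}, put
\[
D_t=\{J'(t)\mid J\in\mathcal J,\ J(t)=0\},\qquad
\cV_t=\{J(t)\mid J\in\mathcal J\}\oplus D_t .
\]
Brackets of the fields $X^*$ are perpendicular to $\dot c$, so $\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle$ on $\mathcal J$, and the sum is orthogonal. We have $D_t=0$ for all but finitely many $t$. Replacing each $J$ with $J(t_0)=0$ by $J/(t-t_0)$ shows that $\cV$ is a smooth bundle of rank $d$ along $c$. Let $\cH$ be the orthogonal complement of $\cV\oplus\R\dot c$.

For $i=0,1$ let $U_i\subset T_{c(i)}N_i$ be the space of vectors perpendicular to the orbit, and let $\pi_i:U_i\to D_i$ be the orthogonal projection. Let $\cW$ be the space of sections $W$ of $\cH$ with $W'\in\cV$ and $W(i)\in T_{c(i)}N_i$ for $i=0,1$. We put
\[
\mu(c)=\dim\cW+\rk\pi_0+\rk\pi_1 .
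\]
The following lemma extends the way in which the group is used in the proof of Theorem~\ref{thm:conn}(2) in \cite{Wil03}. Here the group need not preserve $N_0$ or $N_1$, and the end points may lie in deeper strata.

\begin{lemma}\label{lem:index}
There is a smooth variation of $c$ with $\mu(c)$ parameters $s$, through curves from $N_0$ to $g_sN_1$ with $g_s\in G$ and $g_0=1$, on which the Hessian of the energy is negative definite. Moreover,
\begin{equation}\label{eq:mu}
\mu(c)\geq\dim U_0+\dim U_1-(n-1-d).
\end{equation}
\end{lemma}

\begin{proof}
The sections of $\cH$ with $W'\in\cV$ are the parallel sections of the induced metric connection. They form a space of dimension $n-1-d$. Since $\ker\pi_i=T_{c(i)}N_i\cap\cH_i$, we obtain \eqref{eq:mu}.

Let $W$ be a vector field along $c$ with $W(i)\in T_{c(i)}N_i$, and let $X:[0,1]\to\g$ be smooth. Put $c_s=\exp(sW)$, and define $g_s(t)\in G$ by $g_s^{-1}\dot g_s=sX$ and $g_s(0)=1$. The curve $t\mapsto g_s(t)c_s(t)$ joins $N_0$ to $g_s(1)N_1$, and its energy is $\frac12\int|\dot c_s+sX^*(c_s)|^2$. The first derivative at $s=0$ vanishes, and the second is
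\begin{equation}\label{eq:second}
I(W,X)=\int_0^1\Big(|W'+X^*|^2-\langle R(W,\dot c)\dot c,W\rangle-2\langle\nabla_{\dot c}X^*,W\rangle\Big)\,dt .
\end{equation}
Here $\nabla_{\dot c}X^*$ at time $t$ is the derivative of the fixed Killing field $X(t)^*$. It suffices to find a space of fields $W$ of dimension $\mu(c)$, and a linear map $W\mapsto X$, for which $I$ is negative definite.

First let $W\in\cW$. It is perpendicular to all fields in $\mathcal J$, so $\langle\nabla_{\dot c}X^*,W\rangle=-\langle X^*,W'\rangle$. Let $\psi:[0,1]\to[0,1]$ be smooth and zero near the times at which $D_t\neq0$. As $W'\in\cV$, we can choose $X_W$, linear in $W$, with $X_W^*=-\psi W'$. Then
\[
I(W,X_W)=\int_0^1\Big((1-4\psi+\psi^2)|W'|^2-\langle R(W,\dot c)\dot c,W\rangle\Big)\,dt .
\]
This is negative definite on $\cW$ if $\psi=1$ outside a set of sufficiently small measure.

Next choose a space $\cW_1$ of fields with $W(i)\in U_i$ which $W\mapsto(\pi_0W(0),\pi_1W(1))$ maps isomorphically onto $\operatorname{im}\pi_0\oplus\operatorname{im}\pi_1$. Extend $W\mapsto X_W$ linearly to $\cW\oplus\cW_1$ by zero on $\cW_1$. For $W$ in this sum choose $Z_i\in\g$, linear in $W$, such that $Z_i^*$ vanishes at $c(i)$ and $\nabla_{\dot c(i)}Z_i^*=\pi_iW(i)$. Let $\phi_\varepsilon$ be a smooth function with support in $[0,\varepsilon]$, values in $[0,2/\varepsilon]$ and integral $1$. For $\lambda>0$ put
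\[
X(t)=X_W(t)+\lambda\phi_\varepsilon(t)Z_0+\lambda\phi_\varepsilon(1-t)Z_1 .
\]
Since $|Z_i^*(c(t))|=O(|t-i|)$, we have $X^*\to X_W^*$ in $L^2$ as $\varepsilon\to0$. By \eqref{eq:second},
\[
I(W,X)\longrightarrow I(W,X_W)-2\lambda\big(|\pi_0W(0)|^2+|\pi_1W(1)|^2\big).
\]
The quadratic form in brackets has kernel $\cW$, and on $\cW$ the first term is negative definite. So the limit is negative definite on $\cW\oplus\cW_1$ for large $\lambda$, and then so is $I(W,X)$ for small $\varepsilon$.
\end{proof}

\subsection{$SO(3)$ Actions in Dimension Twelve}

The aim of this subsection is the following theorem.

\begin{theorem}\label{thm:twelve}
Let $G=SO(3)$ and $n=12$. If $M^T$ has a $6$-dimensional component $F$ whose three weights are $\pm1$, then $\chi(M)\geq2$.
\end{theorem}

Throughout the subsection we keep these assumptions and the notation of Proposition~\ref{prop:structure}. Cohomology and Betti numbers are taken with coefficients in $\Z_2$. Put
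\[
Y=G\cdot F,\qquad
\tilde Y=\{(e,y)\in\RP^2\times M\mid y\in F_e\},\qquad
M'=M^\sigma\setminus F,\qquad \Sigma=G\cdot M'.
\]
Then $\tilde Y=G\times_{O(2)}F=S^2\times_\tau F$ is a closed manifold, and $Y$ is obtained from $\tilde Y$ by collapsing $\RP^2\times L$ to $L$.

By Proposition~\ref{prop:structure}(4), the points of $F\setminus L$ have isotropy group $T$. So a point of $Y$ which is fixed by $\sigma_e$ lies in $F_e$. It follows that the compact sets $Y$ and $\Sigma$ are disjoint. On
\[
M_0=M\setminus(Y\cup\Sigma)
\]
no isotropy group contains an involution, so all isotropy groups are finite of odd order.

We will apply Lemma~\ref{lem:index} with $N_1=F_e$, and we make two observations. First, the tangent space of the orbit at a point of $F_e$ contains no non-zero $T_e$-fixed vector. It is therefore perpendicular to $F_e$, and $\dim U_1=6$. Second, suppose that $d<3$. Then some circle $T_a$ fixes $c$ pointwise. Since $\dot c(1)$ is normal to $F_e$, we have $a\neq e$. Hence
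\begin{equation}\label{eq:special}
d<3\quad\Longrightarrow\quad c(1)\in L\ \text{ and }\ c\subset F_a\ \text{ for some }a\in\RP^2 .
\end{equation}

We first bound the cohomology of $\Sigma$.

\begin{lemma}\label{lem:sigma}
The number $k=\dim H^3_G(\Sigma)$ satisfies $2k\leq\chi(M')$.
\end{lemma}

\begin{proof}
The components of $M'$ have even dimension because $\sigma$ preserves orientation, and they have dimension less than $6$ by Frankel's theorem. Suppose that a component $Z$ has dimension $4$, and let $c$ be a shortest geodesic from $Z$ to $Y$. It ends on some $F_e$, and it is perpendicular to $Z$, to $F_e$ and to the orbits. By \eqref{eq:special} we have $d=3$. Along $Z$, the element $\sigma$ acts by $-1$ on the Killing fields of $\mathfrak t^\perp\subset\g$. These fields are therefore normal to $Z$, and $\dim U_0\geq3$. Now \eqref{eq:mu} gives $\mu(c)\geq3+6-8=1$, which contradicts the minimality of $c$. So each component of $M'$ is a point, $S^2$ or $\RP^2$.

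In a representation of $\Z_2\times\Z_2$ on $\R^{12}$, the dimensions of the fixed spaces of the three involutions add up to at least $12$. Hence no isotropy group $K$ on $\Sigma$ contains $\Z_2\times\Z_2$. So $K$ is a circle, a cyclic group of even order, or a dihedral group of order $2m$ with $m$ odd. In each case all involutions in $K$ are conjugate in $K$, and the centralizer $K'\subset K$ of one of them induces an isomorphism $H^*(BK)\cong H^*(BK')$. Thus the map $G\times_{O(2)}M'\to\Sigma$ induces an isomorphism in equivariant cohomology over every orbit. By the Leray spectral sequence over $\Sigma/G$,
\[
H^*_G(\Sigma)\cong H^*_{O(2)}(M').
\]

If $\tau$ exchanges two components $Z$ and $\tau Z$, they contribute $\dim H^3_T(Z)\leq b_1(Z)\leq1$ to $k$ and at least $2$ to $\chi(M')$. Suppose that $\tau Z=Z$. No element of $O(2)\setminus T$ fixes a point of $Z$, since together with $\sigma$ it generates $\Z_2\times\Z_2$. So $Z=S^2$, and $\tau$ acts freely on $Z/T$. In particular $Z/T$ is not an interval, which means that $T$ acts trivially on $Z$. By the Leray--Hirsch theorem $H^*_{O(2)}(Z)\cong H^*(\RP^2)\otimes H^*(BT)$. Hence $Z$ contributes $1$ to $k$ and $2$ to $\chi(M')$.
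\end{proof}

Next we consider the path space of the map $\tilde Y\to M$, as Fang, Mendon\c{c}a and Rong do for immersions in \cite{FMR05}. Let
\[
\cP=\{(e,c)\mid e\in\RP^2,\ c:[0,1]\to M,\ c(0)\in F,\ c(1)\in F_e\}.
\]
The constant paths form the subspace
\[
\cP_0=(\{e_1\}\times F)\cup(\RP^2\times L).
\]

\begin{proposition}\label{prop:paths}
$H^j(\cP,\cP_0)=0$ for $j\leq3$.
\end{proposition}

\begin{proof}
Replace paths by broken geodesics with the same end points, as in \cite[\S16]{Mil63}. This deforms each open sublevel set of the energy onto a finite-dimensional manifold $B$, on which the energy is smooth and has compact sublevel sets. The replacement does not increase energy, so Lemma~\ref{lem:index} gives lower bounds for the index on $B$. The critical points of positive energy are the pairs $(e,c)$ in which $c$ is a geodesic perpendicular to $F$, to $F_e$ and to the orbits. By \eqref{eq:mu} the index is at least
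\[
6+6-(11-d)=d+1 .
\]
This is $4$ if $d=3$.

Suppose that $d<3$. By \eqref{eq:special}, applied at both ends, $c$ lies in some $F_a$ and has both end points in $L$. In the notation of \eqref{eq:tangent} we have $\dot c(i)=a\otimes v_i$, where we now take $a$ to be a unit vector. So $d=2$ and the index is at least $3$. The geodesic is perpendicular to $F$ and $F_e$ precisely when $a\perp e_1$ and $a\perp e$. Therefore
\[
\{(e',c)\mid e'\perp a\}
\]
is a circle of critical points through $(e,c)$. We claim that it contains a point of index at least $4$.

The bundle $\cV$ lies in the normal bundle $\nu$ of $F_a$. A quarter-turn in $T_a$ defines a parallel complex structure on $\nu$ which preserves $\cV$. So $\cH=\cH'\oplus\cH''$, where $\cH'\subset TF_a$ has rank $5$ and $\cH''\subset\nu$ has complex rank $2$. The connection on $\cH$ preserves this splitting and is unitary on $\cH''$. At the end points,
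\[
\cV_i=D_i=a^\perp\otimes v_i,\qquad \cH''_i=a^\perp\otimes v_i^\perp\cong\C\otimes\R^2=\C^2 .
\]
For every $e'\perp a$, formula \eqref{eq:tangent} gives $\rk\pi_0=\rk\pi_1=1$. Moreover, since $3+3>5$, the bundle $\cH'$ has a non-zero parallel section which is tangent to $L$ at both ends. This section belongs to $\cW$.

The real plane $e_1\otimes v_0^\perp\subset\cH_0''$ is tangent to $F$ and is spanned by a unitary basis. Its parallel translate $\Lambda\subset\cH_1''=\C^2$ is also spanned by a unitary basis. The Hermitian form $h(z)=\operatorname{Im}(\bar z_1z_2)$ has trace zero, so it takes opposite values on the two basis vectors. Hence $h(z)=0$ for some non-zero $z\in\Lambda$. This says that $z\in e'\otimes v_1^\perp$ for some axis $e'\perp a$, so that $z$ is tangent to $F_{e'}$. For this $e'$ we have $\dim\cW\geq2$ and $\mu(c)\geq4$, as claimed.

Lemma~\ref{lem:morse} with $m=3$ now gives $H^j(B^b,B^a)=0$ for $j\leq3$ and all regular values $0<a<b$. The compact sets $B^a$ shrink to the polyhedron $\cP_0$ as $a\to0$, so $H^j(B^b,\cP_0)=0$ by the continuity of \v{C}ech cohomology. Passing to homology and letting $b\to\infty$ finishes the proof.
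\end{proof}

By Theorem~\ref{thm:conn}(2) the inclusion $F\to M$ is $2$-connected, so its homotopy fiber $\Psi$ is simply connected. We have the evaluation maps
\[
\ev_0:\cP\to F,\quad (e,c)\mapsto c(0),\qquad\quad \ev_1:\cP\to\tilde Y,\quad (e,c)\mapsto(e,c(1)),
\]
and $\ev_1$ is a fibration with fiber $\Psi$. Let $P_L$ and $P_Y$ be the spaces of paths from $F$ to $L$ and from $F$ to $Y$. Then $\ev_1^{-1}(\RP^2\times L)=\RP^2\times P_L$.

\begin{proposition}\label{prop:four}
$H^j_G(M,Y)=0$ for $j\leq4$.
\end{proposition}

\begin{proof}
The space $Y$ is the homotopy pushout of $\tilde Y\leftarrow\RP^2\times L\to L$. Pulling back a fibration preserves homotopy pushouts \cite{Mat76}, so $P_Y$ is the homotopy pushout of $\cP\leftarrow\RP^2\times P_L\to P_L$. The subspace $F\subset P_Y$ of constant paths is the homotopy pushout of $\cP_0\leftarrow\RP^2\times L\to L$. We obtain a Mayer--Vietoris sequence
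\[
\cdots\to H^j(P_Y,F)\to H^j(\cP,\cP_0)\oplus H^j(P_L,L)\to H^j(\RP^2\times P_L,\RP^2\times L)\to\cdots .
\]
The fibration $P_L\to L$ has fiber $\Psi$, so $H^j(P_L,L)=0$ for $j\leq1$. By the K\"unneth formula, the map $H^j(P_L,L)\to H^j(\RP^2\times P_L,\RP^2\times L)$ is injective for all $j$ and onto for $j\leq2$. Together with Proposition~\ref{prop:paths} this gives $H^j(P_Y,F)=0$ for $j\leq3$.

Evaluation at $0$ makes $P_Y$ a fibration with a section over the simply connected space $F$. Its fiber is the homotopy fiber $\Phi$ of $Y\to M$. The lowest non-zero reduced cohomology group of $\Phi$ survives in the Serre spectral sequence of $(P_Y,F)$, so $\tilde H^j(\Phi)=0$ for $j\leq3$. As $M$ is simply connected, $H^j(M,Y)=0$ for $j\leq4$. The spectral sequence of the Borel construction then gives the assertion.
\end{proof}

We now turn to the cohomology of $F$. Let $A^*=H^*(S^\infty\times_\tau F)$ be the equivariant cohomology of the involution $\tau$, and let $t\in A^1$ be the class of the double cover. Restriction to $L=F^\tau$ is a homomorphism
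\[
\rho:A^*\to H^*(L)[t].
\]
Let $i_*:H^*(L)[t]\to A^{*+3}$ be the equivariant Gysin map of $L\subset F$. Both $L$ and $F$ are orientable, so the normal bundle $\nu_L$ of $L$ in $F$ has $w_1=0$. Hence
\begin{equation}\label{eq:gysin}
\rho(i_*\alpha)=\alpha\cdot\big(t^3+w_2(\nu_L)\,t+w_3(\nu_L)\big).
\end{equation}
For $x\in A^3$, the class $\rho(x)$ is a polynomial of degree at most $3$ in $t$. We put
\[
A^3_0=\{x\in A^3\mid\rho(x)\in H^3(L)\}.
\]

\begin{lemma}\label{lem:duality}
$\dim A^3_0\leq k$.
\end{lemma}

\begin{proof}
The quotient $\bar F=(F\setminus L)/\tau$ is a connected $6$-manifold. The kernel of the restriction $A^3\to H^3(\bar F)$ is spanned by $i_*1$, which does not lie in $A_0^3$ by \eqref{eq:gysin}. So $A^3_0$ injects into $H^3(\bar F)$. By Poincar\'e duality on $\bar F$, it suffices to find a subspace of $H^3_c(\bar F)$ of codimension at most $k$ whose products with $A_0^3$ vanish.

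Since $T$ acts trivially on $F$, the projection $O(2)\to O(2)/T$ induces multiplicative maps
\[
A^*\to H^*_{O(2)}(F)=H^*_G(\tilde Y),\qquad
H^*_c(\bar F)\to H^*_{O(2)}(F,L)=H^*_G(Y,L),
\]
which we omit from the notation. Let $x\in A_0^3$. Its restriction to $\RP^2\times L$ comes from $H^3_G(L)$. By the Mayer--Vietoris sequence $x$ comes from $H^3_G(Y)$, and by Proposition~\ref{prop:four} it comes from a class $\tilde x\in H^3_G(M)$. By the same proposition, every $y\in H^3_c(\bar F)$ extends uniquely to a class $\tilde y\in H^3_G(M,L)$. The classes $y$ with $\tilde y|_\Sigma=0$ form a subspace of codimension at most $k$. We claim that $xy=0$ in $H^6_c(\bar F)$ for every such $y$.

Let $w_2\in H^2(BSO(3))$ be the universal Stiefel--Whitney class. It restricts to the generator of $H^2(BT)$. Consider the exact sequence
\[
H^8_{G,c}\big(M\setminus(L\cup\Sigma)\big)\longrightarrow H^8_{G,c}(Y\setminus L)\xrightarrow{\ \delta\ }H^9_{G,c}(M_0).
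\]
As $\tilde y|_\Sigma=0$, the class $\tilde y$ lifts to $H^3_G(M,L\cup\Sigma)$. Multiplying a lift by $w_2\tilde x$ gives an element of the first group which maps to $w_2xy$. Hence $\delta(w_2xy)=0$.

Suppose that $xy\neq0$. Then $xy$ is the image of the generator of $H^6_c(D)$, where $D\subset F\setminus L$ is a small open ball. By the slice theorem, $G\cdot D$ has an open neighborhood $O=G\times_T(D\times\C^2)$ in $M\setminus(L\cup\Sigma)$, where $T$ acts on $\C^2$ by scalars. We have $O\cap Y=G\times_TD$, and $G$ acts freely on $O\setminus Y$. The class $w_2xy$ is the image of the generator of
\[
H^8_{G,c}(O\cap Y)=H^6_c(D)\otimes H^2(BT).
\]
By naturality, $\delta(w_2xy)$ is the image of this generator under
\[
H^8_{G,c}(O\cap Y)\longrightarrow H^9_{G,c}(O\setminus Y)\longrightarrow H^9_{G,c}(M_0).
\]
The first map is injective, because $H^j_{G,c}(O)=H^{j-10}(BT)$ vanishes for $j=8$.

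The isotropy groups on $M_0$ have odd order, so the second map can be identified with $H^9_c((O\setminus Y)/G)\to H^9_c(M_0/G)$. A non-trivial real representation of a group of odd order has a fixed space of codimension at least $2$. So the non-principal strata of $M_0/G$ have dimension at most $7$, and removing them does not change $H^9_c$. What remains is the principal stratum of $M/G$. It is a connected $9$-manifold, and $(O\setminus Y)/G\cong D\times S^2\times\R$ is a connected open subset of it. Thus the second map is an isomorphism. We conclude that $\delta(w_2xy)\neq0$, a contradiction.
\end{proof}

To control the rest of $A^3$ we use Proposition~\ref{prop:paths} a second time.

\begin{lemma}\label{lem:divide}
Let $x\in A^3$ satisfy $\rho(x)=\alpha t^2+\gamma$, with $\alpha\in H^1(L)$ and $\gamma\in H^3(L)$. Then $\rho(z)=\alpha t$ for some $z\in A^2$.
\end{lemma}

\begin{proof}
We restrict $x$ and $t$ to $\tilde Y=S^2\times_\tau F$, and we also write $t$ for $\ev_1^*t$. Let $\bar x\in H^3(F)$ be the restriction of $x$ to $F$, so that $\bar x|_L=\gamma$.

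The map $H^*(\RP^2\times L)\to H^*(\{e_1\}\times L)$ is onto. Hence a class on $\cP_0$ is the same as a pair of classes on $F$ and on $\RP^2\times L$ which agree on $L$. By Proposition~\ref{prop:paths}, the pair $(0,\alpha t)$ extends to a class $\eta\in H^2(\cP)$. Put
\[
\omega=\ev_1^*x+\ev_0^*\bar x+t\eta\in H^3(\cP).
\]
On $F$ this class restricts to $\bar x+\bar x=0$, and on $\RP^2\times L$ it restricts to $(\alpha t^2+\gamma)+\gamma+\alpha t^2=0$. So $\omega=0$, again by Proposition~\ref{prop:paths}.

Now restrict $\omega$ to $\RP^2\times P_L$ and take its K\"unneth component in $t\otimes H^2(P_L)$. The first two summands of $\omega$ do not contribute to it. It follows that $\eta$ vanishes on $\{e_1\}\times P_L$, and hence on a fiber $\Psi$ of $\ev_1$. Since $\Psi$ is simply connected, $\eta=\ev_1^*z$ for some $z\in H^2(\tilde Y)$. This class restricts to $\alpha t$ on $\RP^2\times L$.

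Finally, up to homotopy $\tilde Y$ is an $S^2$-bundle over $S^\infty\times_\tau F$ with Euler class $t^3\neq0$. By the Gysin sequence $z$ comes from $A^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}]
The double cover $F\simeq S^\infty\times F\to S^\infty\times_\tau F$ gives the exact sequence
\begin{equation}\label{eq:cover}
\cdots\to A^{j-1}\xrightarrow{\ t\ }A^j\to H^j(F)\to A^j\xrightarrow{\ t\ }A^{j+1}\to\cdots .
\end{equation}
In particular,
\[
b_3(F)=\dim(A^3/tA^2)+\dim\ker(t:A^3\to A^4).
\]
Multiplication by $t$ is injective on $H^*(L)[t]$. So the kernel of $t$ on $A^3$ is annihilated by $\rho$ and lies in $A^3_0$. By Lemma~\ref{lem:duality} its dimension is at most $k$.

Let $\beta:A^3\to H^2(L)$ assign to $x$ the coefficient of $t$ in $\rho(x)$. Suppose that $\beta(x)=0$. After adding $t^3$ if necessary, $\rho(x)=\alpha t^2+\gamma$. With $z$ as in Lemma~\ref{lem:divide}, we get $x+tz\in A^3_0$. Thus $\ker\beta\subset tA^2+A^3_0$, and $\dim(A^3/tA^2)\leq b_2(L)+k$. Since $b_2(L)=b_1(L)$, we obtain
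\begin{equation}\label{eq:b3}
b_3(F)\leq b_1(L)+2k .
\end{equation}

It remains to bound $b_1(L)$. Let $\alpha$ lie in the kernel of the ordinary Gysin map $H^1(L)\to H^4(F)$. By \eqref{eq:cover}, $i_*\alpha=tx$ for some $x\in A^3$, and by \eqref{eq:gysin} we have $\rho(x)=\alpha t^2+\alpha w_2(\nu_L)$. Lemma~\ref{lem:divide} shows that $\alpha t\in\rho(A^2)$. Since $H^1(F)=0$, the sequence \eqref{eq:cover} gives $\dim A^1=1$ and $\dim A^2\leq1+b_2(F)$. As $\rho(A^2)$ also contains $t^2$, the kernel of the Gysin map has dimension at most $b_2(F)$. Therefore
\begin{equation}\label{eq:b1}
b_1(L)\leq b_4(F)+b_2(F)=2b_2(F).
\end{equation}

By \eqref{eq:b3} and \eqref{eq:b1}, $\chi(F)=2+2b_2(F)-b_3(F)\geq2-2k$. The circle $T$ has the same fixed points on $M$ and on $M^\sigma$. So Theorem~\ref{thm:euler} and Lemma~\ref{lem:sigma} give
\[
\chi(M)=\chi(M^\sigma)=\chi(F)+\chi(M')\geq2 .\qedhere
\]
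\end{proof}

\subsection{Actions by Groups of Rank One and Two}

We first complete the case of $SU(2)$ and $SO(3)$.

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
Let $F$ be a component of $M^T$ of codimension at most $6$. By Frankel's theorem the other components have dimension at most $4$, so they are not bad. We may therefore assume that $F$ is bad. By Proposition~\ref{prop:weights}(1), $F$ has codimension $6$ and its three weights agree up to sign. They are $\pm1$ because the action is effective.

Suppose that $G=SU(2)$. At a point of $F$ which is not fixed by $G$, the tangent space of the orbit would have weight $2$. So $F\subset M^G$. A real representation of $SU(2)$ whose non-zero weights are all $\pm1$ is a sum of trivial representations and copies of $\C^2$. The codimension of $F$ is then divisible by $4$, a contradiction.

Hence $G=SO(3)$. Proposition~\ref{prop:structure}(3) gives $\dim F=6$, and Theorem~\ref{thm:twelve} applies. For the last assertion, note that if $n\leq12$, every bad component has codimension at most $6$.
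\end{proof}

Among the groups of rank two, only $G_2$ needs a further argument.

\begin{proposition}\label{prop:g2}
Let $G=G_2$. Suppose that every bad component of $M^T$ has exactly three weight lines, at least one of which has multiplicity $3$. Then $\chi(M)>0$.
\end{proposition}

\begin{proof}
Fix a long root and a short root orthogonal to it. Let $K$ and $K'$ be the corresponding commuting subgroups isomorphic to $SU(2)$, and put $S=K\cap T$. Since $\chi(M)=\chi(M^S)$ and $M^S\neq\emptyset$, it suffices to show that $\chi(N)>0$ for every component $N$ of $M^S$. If $N$ contains no bad component of $M^T$, this follows from Theorem~\ref{thm:euler}. So let $F\subset N$ be bad, and let $p\in F$.

The six pairs of roots of $G_2$ span six different lines, and the roots which do not belong to $G_p$ are weights at $F$. So $G_p$ has at least three pairs of roots. Hence either its identity component is the subgroup $SU(3)$ generated by the long roots, or $G_p=G_2$. In both cases the short roots are weights at $F$. In the first case they occur in the tangent space of the orbit, and in the second case they occur in every non-trivial representation of $G_2$. The Weyl group of $SU(3)\subset G_p$ permutes the three lines of short roots transitively, so all three have multiplicity $3$. By Proposition~\ref{prop:weights}(1), the weights at $F$ are the three pairs of short roots, each with multiplicity $3$.

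One of these pairs vanishes on $S$, so $F$ has codimension $6$ in $N$. The other two pairs restrict to $\pm1$ on $S$. As a representation of $K\subset SU(3)$, the space $T_pM$ is therefore a sum of trivial representations and copies of $\C^2$. So $S$ and $K$ have the same fixed vectors, and $N$ is a component of $M^K$. It follows that $K'$ acts on $N$. Since $T=S\cdot(K'\cap T)$, the circle $K'\cap T$ has $F$ as a fixed point component in $N$. Theorem~\ref{thm:rankone} gives $\chi(N)>0$.
\end{proof}

We now prove the remaining two theorems. By Theorem~\ref{thm:nw}(1) we may assume that $G$ has rank at most two. A compact connected group of rank two other than $G_2$ has at most four pairs of roots, and so has dimension at most $10$.

\begin{proof}[Proof of Theorem~\ref{thm:cohom}]
We have $n\leq10+\dim G$. We may assume that there is a bad component. Let $F$ be any such component and let $m$ be the number of its weights. Then
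\[
2m=n-\dim F\leq4+\dim G .
\]
If $G$ has rank one, Proposition~\ref{prop:weights} gives $m\geq3$. So $\dim G=3$ and $m=3$, and Theorem~\ref{thm:rankone} applies. If $G$ has rank two, the same proposition gives $m\geq9$. So $G=G_2$ and $m=9$, and there are exactly three weight lines, each of multiplicity $3$. Now Proposition~\ref{prop:g2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
If the action is transitive, then $M^T$ is finite and there is no bad component. By Theorem~\ref{thm:soul}(1) we may therefore assume that $M/G$ has a face. Let $F$ be a bad component.

The torus $T$ has finitely many fixed points on any orbit. So in the normal bundle of an orbit, every compact fixed point component of $T$ is a point. By Theorem~\ref{thm:soul}(2), $F$ contains a point $p$ which lies over the face. A slice at $p$ contains a point $q$ over the corresponding stratum of codimension one. Its isotropy group $K\subset G_p$ fixes the segment from $p$ to $q$. As representations of $K$,
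\[
T_pM\cong T_qM\cong\g/\mathfrak k\oplus\R^{l+1}\oplus(\text{trivial}),
\]
where $K$ acts transitively on $S^l\subset\R^{l+1}$ with a principal isotropy group $H$ as stabilizer.

Let $r$ be the number of pairs of roots of $G$. We claim that some circle $S\subset K$ has at most $r+1$ non-zero weights on $T_pM$. If $\dim H>0$, take $S\subset H$. As a representation of $H$, the space $T_pM$ is the sum of $\g/\mathfrak h$ and a trivial representation, so there are at most $r$ non-zero weights. Suppose that $H$ is finite. Then $l>0$, since otherwise $K$ would be finite and an element of $K\setminus H$ would reverse the orientation of $M$. The identity component of $K$ covers $S^l$, so it is $S^1$ with $l=1$ or $SU(2)$ with $l=3$. Let $S$ be its maximal torus. The number of non-zero weights is at most $r+1$ in the first case and at most $(r-1)+2$ in the second. This proves the claim.

After conjugating in $G_p$ we may assume that $S\subset T$. If $G$ has rank one, then $F$ has at most $r+1\leq2$ weights, which contradicts Proposition~\ref{prop:weights}. If $G$ has rank two, at most one weight line vanishes on $S$. By Proposition~\ref{prop:weights} there are at least two other lines, and they carry at least $6$ weights. So $r\geq5$, which means that $G=G_2$ and $r=6$. The lines which do not vanish on $S$ then carry at most $7$ weights. Hence there are exactly two of them, and one has multiplicity $3$. This holds for every bad component, so Proposition~\ref{prop:g2} applies.
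\end{proof}

\section{Examples of Borderline Actions}

The configurations treated in Theorem~\ref{thm:twelve} and Proposition~\ref{prop:g2} do occur in positive curvature, so they cannot be excluded by looking at weights. In this last section we describe such actions, and we explain why our bounds are optimal.

\begin{example}
Actions of $SO(3)$ as in Theorem~\ref{thm:twelve}. All of them have cohomogeneity $9$.
\begin{enumerate}
\item The linear action on $S^{12}\subset\R^4\oplus(\R^3)^3$ which is trivial on $\R^4$. Here $F=S^6$ and $L=S^3$.
\item The action of $SO(3)=\operatorname{Aut}(\mathbb H)$ on $\HP^3$. Here $F=\CP^3$ and $L=\RP^3$.
\item The action of $\operatorname{Aut}(\mathbb H)$ on the quaternionic flag manifold $Sp(3)/Sp(1)^3$ with a positively curved homogeneous metric \cite{Wal72}. Here $F=SU(3)/T^2$, and $L$ is the real flag manifold $S^3/Q_8$.
\end{enumerate}
In (2) and (3) we have $H^1(L;\Z_2)\neq0$, so the term $b_1(L)$ in \eqref{eq:b3} does not vanish in general.
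\end{example}

\begin{example}
The group $G_2$ acts on $S^{24}\subset\R^4\oplus(\R^7)^3$ and on the octonionic flag manifold $F_4/Spin(8)$. In both cases there is a fixed point whose isotropy representation is the sum of $(\R^7)^3$ and a trivial $\R^3$. The cohomogeneity is $10$, the orbit space has a face with isotropy group $SU(2)$, and the weights are the short roots with multiplicity $3$.
\end{example}

\begin{example}\label{ex:sharp}
By \cite[Theorem A and the remark following it]{Wul26}, the manifold $S^7\times S^7$ has a positively curved metric with a non-trivial isometric $SU(2)$-action. Its Euler characteristic is zero. By Theorem~\ref{thm:boundary} the principal orbits are $3$-dimensional, so the cohomogeneity is $11$. By Theorem~\ref{thm:euler} a circle in $SU(2)$ has a bad fixed point component, and this component has codimension at most $8$. Hence the bound $10$ in Theorem~\ref{thm:cohom} cannot be raised to $11$, and the bounds $6$ and $12$ in Theorem~\ref{thm:rankone} cannot be raised to $8$ and $14$. The construction of this metric is not used in the proofs of our theorems.
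\end{example}

\begin{remark}
Our results do not decide whether Hopf's conjecture holds for circle actions in dimension $12$, which have cohomogeneity $11$, or for $T^2$-actions in all dimensions.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AB84} Atiyah, M. F., Bott, R.: The moment map and equivariant cohomology. \emph{Topology}, \textbf{23}, 1--28 (1984)

\bibitem{Ber66} Berger, M.: Trois remarques sur les vari\'et\'es riemanniennes \`a courbure positive. \emph{C. R. Acad. Sci. Paris}, \textbf{263}, A76--A78 (1966)

\bibitem{Bre72} Bredon, G. E.: \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972

\bibitem{BH26} Brendle, S., Hung, P. K.: A metric on $S^2\times S^2$ with positive sectional curvature. arXiv:2608.19068

\bibitem{FMR05} Fang, F., Mendon\c{c}a, S., Rong, X.: A connectedness principle in the geometry of positive curvature. \emph{Comm. Anal. Geom.}, \textbf{13}, 671--695 (2005)

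\bibitem{Fra61} Frankel, T.: Manifolds with positive curvature. \emph{Pacific J. Math.}, \textbf{11}, 165--174 (1961)

\bibitem{Gro02} Grove, K.: Geometry of, and via, symmetries. In: \emph{Conformal, Riemannian and Lagrangian Geometry}, Univ. Lecture Ser. 27, Amer. Math. Soc., 2002, 31--53

\bibitem{GFL26} Guo, S., Fang, E. X., Lu, J.: A metric with positive sectional curvature on $S^3\times S^3$. arXiv:2609.11980

\bibitem{HK89} Hsiang, W.-Y., Kleiner, B.: On the topology of positively curved 4-manifolds with symmetry. \emph{J. Differential Geom.}, \textbf{29}, 615--621 (1989)

\bibitem{Ken13} Kennard, L.: On the Hopf conjecture with symmetry. \emph{Geom. Topol.}, \textbf{17}, 563--593 (2013)

\bibitem{KWW21} Kennard, L., Wiemeler, M., Wilking, B.: Splitting of torus representations and applications in the Grove symmetry program. arXiv:2106.14723

\bibitem{Kob58} Kobayashi, S.: Fixed points of isometries. \emph{Nagoya Math. J.}, \textbf{13}, 63--68 (1958)

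\bibitem{LP26} Li, X., Petersen, P.: Positive sectional curvature on $S^7\times S^7$ and Riemannian submersions onto a factor. arXiv:2612.08416

\bibitem{Liu19} Liu, Y.: On closed six-manifolds admitting Riemannian metrics with positive sectional curvature and non-abelian symmetry. arXiv:1905.02260

\bibitem{Mat76} Mather, M.: Pull-backs in homotopy theory. \emph{Canad. J. Math.}, \textbf{28}, 225--263 (1976)

\bibitem{Mil63} Milnor, J.: \emph{Morse Theory}. Princeton University Press, 1963

\bibitem{Nie22} Nienhaus, J.: An improved four-periodicity theorem and a conjecture of Hopf with symmetry. arXiv:2211.13151

\bibitem{NW26} Nienhaus, J., Wulle, D.: The Hopf conjecture with $T^3$-symmetry. arXiv:2610.22173

\bibitem{PS02} P\"uttmann, T., Searle, C.: The Hopf conjecture for manifolds with low cohomogeneity or high symmetry rank. \emph{Proc. Amer. Math. Soc.}, \textbf{130}, 163--166 (2002)

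\bibitem{Wal72} Wallach, N. R.: Compact homogeneous Riemannian manifolds with strictly positive curvature. \emph{Ann. of Math.}, \textbf{96}, 277--295 (1972)

\bibitem{Wil03} Wilking, B.: Torus actions on manifolds of positive sectional curvature. \emph{Acta Math.}, \textbf{191}, 259--297 (2003)

\bibitem{Wil06} Wilking, B.: Positively curved manifolds with symmetry. \emph{Ann. of Math.}, \textbf{163}, 607--668 (2006)

\bibitem{Wil07} Wilking, B.: A duality theorem for Riemannian foliations in nonnegative sectional curvature. \emph{Geom. Funct. Anal.}, \textbf{17}, 1297--1320 (2007)

\bibitem{Wul26} Wulle, D.: Positive sectional curvature and circle symmetry on products of spheres. arXiv:2612.19318

\end{thebibliography}

\end{document}
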